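\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bd}{\partial}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\TRI}{\mathrm{TRI}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Local moves on triangulations of high-dimensional manifolds\\ with an application to state-sum invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every dimension other than four, whether homeomorphism of combinatorial manifolds is generated by finitely many local moves. It is in dimension five, although the Hauptvermutung fails there, and it is not in any dimension greater than five. In the latter dimensions we also identify the equivalence relation generated by moves supported in balls. As an application, we give a finite criterion for the topological invariance of state sums.
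\end{abstract}

\section{Introduction}

The work of Alexander \cite{Al}, Moise \cite{Mo} and Pachner \cite{Pa} reduces the topology of closed $3$--manifolds to combinatorics in two steps. Homeomorphic triangulated $3$--manifolds are piecewise linearly (PL) homeomorphic, and PL homeomorphic manifolds are related by a finite list of \emph{bistellar moves}. A quantity computed from a triangulation is therefore a topological invariant once it passes finitely many tests. The state sums of Turaev and Viro \cite{TV} and of Barrett and Westbury \cite{BW} rest on this principle, and Banagl and Friedman \cite{BF} carried it over to $3$--dimensional pseudomanifolds. In higher dimensions the second step survives but the first does not: by Kirby and Siebenmann \cite{KS}, there are homeomorphic PL manifolds that are not PL homeomorphic in every dimension $n\geq5$.

In this paper, we ask whether the conclusion can nevertheless be saved by lengthening the list of moves. There is reason to hope so. By the double suspension theorem \cite{Can}, a manifold has triangulations that are singular as pseudomanifolds, and a sequence of moves might pass through these on its way from one PL structure to another.

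We show that this succeeds in dimension five. There is a finite set of local, homeomorphism preserving moves that relates any two homeomorphic closed PL $5$--manifolds (Theorem \ref{T:five}). Some of the moves must be supported on complexes that are not simply connected. In every dimension $n\geq6$, on the other hand, no finite set of moves suffices, and neither does any infinite set whose supports have bounded mod $2$ first Betti number (Theorem \ref{T:no}). We then locate the difficulty exactly. For $n\geq6$, two PL manifolds are related by moves supported in balls if and only if the Kirby--Siebenmann class of some homeomorphism between them lifts to the homology cobordism group. Finitely many such moves relate all PL structures on any smoothable manifold whose fourth integral cohomology has no $2$--torsion (Theorem \ref{T:small}). Dimension four is not settled here.

The negative result depends on Manolescu's disproof of the triangulation conjecture \cite{Ma}, and all of the results use the ideas of Galewski and Stern \cite{GS} and Matumoto \cite{Mat} on non-combinatorial triangulations. Those authors classify triangulations up to concordance, and the use of $\Sq^1$ to detect their obstruction is explained in \cite{Ma2}. Our contribution is to localize this obstruction at the supports of a sequence of moves, and to construct finite sets of moves when it can be avoided. The singular circle used in dimension five is the one with which Siebenmann \cite{Si1} proposed to triangulate orientable $5$--manifolds.

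As an application, we obtain a finite list of local identities which guarantees that a $5$--dimensional state sum is a topological invariant, together with a partial analogue in higher dimensions.

\section{Local moves and combinatorial properties of homeomorphic manifolds}

We first fix what is meant by a move. Closed manifolds are assumed connected, isomorphic complexes are identified, and cohomology has coefficients in $\Z/2$ unless others are shown. A \emph{combinatorial manifold} is a finite simplicial complex that is a closed PL manifold.

\begin{definition}
A \emph{move} consists of finite simplicial complexes $A$ and $B$, a common subcomplex $C$, and a homeomorphism $m\colon|A|\to|B|$ that is the identity on $|C|$. If $K=A\cup R$ with $A\cap R=C$, and if $B\cup_CR$ is a simplicial complex, then the move carries $K$ to $B\cup_CR$. Moves may also be applied in reverse. We call $|A|$ the \emph{support} of the move.

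A move is \emph{small} if there is an open subset $O\cong\R^n$ of $|A|-|C|$ such that $m$ is PL outside a compact subset of $O$.

A set of moves is \emph{complete in dimension $n$} if any two homeomorphic combinatorial $n$--manifolds are joined by a finite sequence of moves from the set. The intermediate complexes need not be combinatorial manifolds.
\end{definition}

The bistellar moves, with $A=\sigma*\bd\tau$ and $B=\bd\sigma*\tau$, are small. They generate PL homeomorphism \cite{Pa}, and so they are complete in dimensions $n\leq3$.

By a \emph{structure} on a topological manifold we mean a PL equivalence class of locally finite triangulations, combinatorial or not. Structures restrict to open subsets and can be glued over open covers. A structure is \emph{PL} on the open set where it is locally PL homeomorphic to euclidean space. Each application of a move comes with a homeomorphism, so a sequence of moves starting from $K$ determines structures $\cS_0,\dots,\cS_r$ on the single manifold $M=|K|$. Consecutive structures agree outside the support of the corresponding move.

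We will use three results. Let $\Theta$ be the homology cobordism group of oriented PL homology $3$--spheres and $\mu\colon\Theta\to\Z/2$ the Rokhlin homomorphism. The Poincar\'e sphere $\Sigma$ has $\mu(\Sigma)=1$. Below, $U$ is a topological manifold without boundary, $Y\subset U$ is closed, and ``rel $Y$'' means relative to a neighborhood of $Y$.

\begin{theorem}[Kirby--Siebenmann {\cite[Essays IV and V]{KS}}]\label{T:KS}
Suppose that $\dim U\geq5$ and that a PL structure is given near $Y$. Its extensions to PL structures on $U$, up to isotopy rel $Y$, correspond to the vertical homotopy classes rel $Y$ of lifts of the stable tangent bundle through $B\PL\to B\TOP$. The fiber $\TOP/\PL$ is a $K(\Z/2,3)$.
\end{theorem}

Thus the obstruction to an extension lies in $H^4(U,Y)$. Two extensions have a difference class $d(\cS,\cS')\in H^3(U,Y)$, and every class occurs. For a closed manifold $M$, the isomorphism $H^3(M)\cong H^4_c(M\times\R)$ takes $d(\cS,\cS')$ to the obstruction to extending $\cS\times\R$ and $\cS'\times\R$ from the two ends of $M\times\R$. If $h\colon|K|\to|L|$ is a homeomorphism of combinatorial manifolds, we write $d(h)$ for the difference between the structure of $K$ and the structure pulled back from $L$.

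\begin{theorem}[Galewski--Stern \cite{GS}; see also Matumoto \cite{Mat}]\label{T:GS}
The map $B\PL\to B\TOP$ factors through a space $B\TRI$ with the following properties.
\begin{enumerate}
\item A structure on $U$ determines a lift of the stable tangent bundle to $B\TRI$, compatibly with restriction to open sets. Where the structure is PL, this lift comes from its lift to $B\PL$.
\item The fiber of $B\PL\to B\TRI$ is a $K(\Theta,3)$, and its map to $\TOP/\PL$ induces $\mu$.
\item If $\dim U\geq6$ and a structure is given near $Y$, then every extension of its lift over $U$ is vertically homotopic rel $Y$ to the lift of a structure on $U$ that agrees with the given one near $Y$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Manolescu \cite{Ma}]\label{T:Man}
If $\theta\in\Theta$ and $2\theta=0$, then $\mu(\theta)=0$.
\end{theorem}

Let $\beta$ be the Bockstein operator of the sequence $0\to\ker\mu\to\Theta\to\Z/2\to0$.

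\begin{lemma}\label{L:phi}
There is a homomorphism $\varphi\colon\ker\mu\to\Z/2$ such that $\Sq^1=\varphi_*\beta$.
\end{lemma}

\begin{proof}
By Theorem \ref{T:Man}, the rule $2\theta\mapsto2\mu(\theta)$ is a well defined homomorphism $2\Theta/4\Theta\to\Z/4$. Since $\Z/4$ is injective as a module over itself, this extends to $\Theta/4\Theta$. The resulting homomorphism $\Theta\to\Z/4$ reduces to $\mu$ modulo $2$. It therefore maps the sequence defining $\beta$ to the sequence $0\to\Z/2\to\Z/4\to\Z/2\to0$, whose Bockstein is $\Sq^1$.
\end{proof}

We can now show that the Bockstein of a difference class is concentrated where the moves take place.

\begin{proposition}\label{P:local}
Let $\cS_0,\dots,\cS_r$ be structures on a closed manifold $M$ of dimension $n\geq5$. Suppose that $\cS_0$ and $\cS_r$ are PL, and that $\cS_{i-1}$ and $\cS_i$ agree outside a compact set $D_i$. Put $d=d(\cS_0,\cS_r)$.
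\begin{enumerate}
\item If $u\in H^{n-4}(M)$ vanishes on a neighborhood of each $D_i$, then $u\smile\Sq^1d=0$.
\item If each $D_i$ lies in an open subset of $M$ homeomorphic to $\R^n$, then $\beta d=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W=M\times\R$, let $E=\bigcup_iD_i\times\{i\}$, and let $X=W-E$. Use $\cS_0\times\R$ below level $1$, use $\cS_i\times\R$ between levels $i$ and $i+1$, and use $\cS_r\times\R$ above level $r$. These fit together to give a structure on $X$. Let $X_0\subset X$ be the open set on which it is PL. The complement of $X_0$ in $W$ is compact.

The lift to $B\PL$ over $X_0$ has an obstruction $k\in H^4(W,X_0)$ to its extension over $W$, and the image of $k$ in $H^4_c(W)\cong H^3(M)$ is $d$. Over $X$ we have a lift to $B\TRI$. By Theorem \ref{T:GS}(1) and (2) and the naturality of obstruction classes, the restriction of $k$ to $H^4(X,X_0)$ is $\mu_*c$ for a class $c\in H^4(X,X_0;\Theta)$. (This $c$ is dual to the familiar cycle in which each simplex of codimension four is weighted by its link; see \cite{Ma2}.) Hence $\beta k$ restricts to zero on $(X,X_0)$. By the exact sequence of the triple $(W,X,X_0)$, it is the image of a class
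\[
e\in H^5(W,W-E;\ker\mu).
\]

For (1), the pullback of $u$ to $W$ vanishes on an open neighborhood $N$ of $E$, which we take to be a disjoint union of neighborhoods of the sets $D_i\times\{i\}$. Excision identifies $H^*(W,W-E)$ with $H^*(N,N-E)$, so $u\smile\varphi_*e=0$. By Lemma \ref{L:phi}, the image of this product in $H_c^{n+1}(W)\cong H^n(M)$ is $u\smile\Sq^1d$.

For (2), we may enlarge each $D_i$ to a closed round ball in its copy of $\R^n$. Then $H^5(W,W-E;\ker\mu)$ is a sum of copies of $H^5(\R^{n+1},\R^{n+1}-0;\ker\mu)$, which is zero.
\end{proof}

To use the proposition we must control all of the homeomorphisms between two given manifolds.

\begin{lemma}\label{L:homotopy}
If a self-homeomorphism $f$ of a closed PL manifold $M$ of dimension at least $5$ is homotopic to a PL homeomorphism, then $\Sq^1d(f)=0$.
\end{lemma}

\begin{proof}
The image of $d(f)\in[M,\TOP/\PL]$ in $[M,G/\PL]$ is the PL normal invariant of the homotopy equivalence given by $f$; see \cite{KS,Ru}. This depends only on the homotopy class of $f$, and so it is trivial. Thus $d(f)$ factors through the map $\Omega(G/\TOP)\to\TOP/\PL$. That map is the cohomology suspension of a class in $H^4(G/\TOP)$, so it is enough to see that $\Sq^1$ vanishes on this group. The Postnikov section of $G/\TOP$ through dimension $5$ is $K(\Z/2,2)\times K(\Z,4)$ \cite{KS,MM}. Consequently $H^4(G/\TOP)$ is spanned by a square and by the reduction of an integral class, and $\Sq^1$ kills both.
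\end{proof}

\begin{theorem}\label{T:no}
Let $n\geq6$ and $b\geq0$. There are two homeomorphic combinatorial $n$--manifolds that are not joined by any sequence of moves whose supports satisfy $\dim H^1(|A|)\leq b$. In particular, no finite set of moves is complete in dimension $n$. For $b=0$, the first assertion also holds when $n=5$.
\end{theorem}

\begin{proof}
Let $F_g$ be the closed orientable surface of genus $g$, where $g\geq2$ and $2g>b$. Let $Q$ be the product of the Klein bottle with the torus $T^{n-4}$, and put $M=F_g\times Q$, with its standard PL structure $\cS_0$.

We claim that every self-homeomorphism of $M$ is homotopic to a diffeomorphism. Since $M$ is aspherical, it is enough to realize each automorphism of $\pi_1F_g\times\pi_1Q$. The second factor is the largest virtually abelian normal subgroup, so an automorphism has the form
\[
(\gamma,\lambda)\mapsto\bigl(\alpha(\gamma),\,\chi(\gamma)\alpha'(\lambda)\bigr).
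\]
Here $\alpha$ and $\alpha'$ are automorphisms of the factors, and $\chi$ is a homomorphism to the center of $\pi_1Q$. By the theorems of Dehn--Nielsen and Bieberbach, $\alpha$ and $\alpha'$ are induced by diffeomorphisms $p$ and $p'$. The center of $\pi_1Q$ is the fundamental group of a torus that acts smoothly on $Q$, and $\chi$ is induced by a smooth map $q$ from $F_g$ to this torus. Then $(s,v)\mapsto(p(s),q(s)\cdot p'(v))$ is the required diffeomorphism. A diffeomorphism is isotopic to a PL homeomorphism, so Lemma \ref{L:homotopy} applies to every self-homeomorphism of $M$.

Let $\omega$ generate $H^2(F_g)$, let $a$ be a one-dimensional class on the Klein bottle with $a^2\neq0$, and let $t_1,\dots,t_{n-4}$ be the standard basis of $H^1(T^{n-4})$. Set
\[
y=a\,t_1t_2\in H^3(M),\qquad u=\omega\,t_3\cdots t_{n-4}\in H^{n-4}(M).
\]
Then $u\smile\Sq^1y=\omega a^2t_1\cdots t_{n-4}\neq0$. Choose a PL structure $\cS$ with $d(\cS_0,\cS)=y$.

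Suppose that a triangulation of $\cS_0$ is joined to a triangulation of $\cS$ by moves as in the statement. The composite of these moves is a homeomorphism $f\colon M\to M$, and the last structure in the associated sequence is $f^*\cS$. We have
\[
d=d(\cS_0,f^*\cS)=d(f)+f^*y,\qquad\text{and hence}\qquad f^*u\smile\Sq^1d=f^*(u\smile\Sq^1y)\neq0 .
\]
Now consider any map $j\colon|A|\to F_g$ from the support of one of the moves. If $j^*\omega\neq0$, then nondegeneracy of the cup product on $F_g$ makes $j^*$ injective on $H^1$. This is impossible because $2g>b$. Therefore $f^*\omega$, and with it $f^*u$, vanishes on every support. Each support is a subcomplex of a triangulation of $M$, so $f^*u$ also vanishes on a neighborhood of it. This contradicts Proposition \ref{P:local}(1).

For the last assertion, let $M$ be the product of the Klein bottle with $T^3$, and take $y=at_1t_2$ and $u=t_3$. Every self-homeomorphism of $M$ is homotopic to an affine one, and $f^*u$ vanishes on any support with $H^1=0$. The same argument applies.
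\end{proof}

The proof requires a cycle of codimension four that is too complicated to fit into any support. In dimension five these cycles are circles, and we show next that no other obstruction appears.

We need two facts about a compact PL manifold with boundary. First, any triangulation of the boundary extends to the manifold \cite{Ar}, and a derived subdivision relative to the boundary makes the boundary a full subcomplex. Second, two triangulations that coincide on the boundary are related by bistellar moves in the interior \cite{Cas}.

The moves will drag a singular circle across a surface, so we begin by constructing this circle. Let $U=S^1\times\R^3\times\R$, with coordinates $(s,v,t)$ and its standard PL structure, and let $V=\{|v|\geq1\}$. Since $H^3(U,V)=\Z/2$, there is a PL structure $\Xi$ on $U$ that is standard near $V$ and has nonzero difference class in this group.

\begin{lemma}\label{L:neck}
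There is a structure $\Xi^+$ on $U$ that agrees with $\Xi$ near $\{t\leq0\}$ and is standard near $V\cup\{t\geq1\}$, with the following property. The region $\{|v|<1,\ 0<t<1\}$ contains a compact subpolyhedron $G$, PL homeomorphic to the product of $S^1$ with the closed cone $c\Sigma$, such that $U-\Int G$ is a PL manifold with boundary $S^1\times\Sigma$.
\end{lemma}

\begin{proof}
The region in question is $S^1\times B$, where $B$ is an open $4$--ball, and a PL structure has been prescribed near its complement. The obstruction to extending it lies in $H^4_c(S^1\times B)=\Z/2$. It is the coboundary of the difference class of $\Xi$, and so it is nonzero.

By Freedman's theorems, $\Sigma$ bounds a compact contractible topological $4$--manifold $\Delta$, whose Kirby--Siebenmann invariant is $\mu(\Sigma)=1$, and the double of $\Delta$ is $S^4$ \cite{FQ}. So we may embed $\Delta$ in $B$ with bicollared boundary. Give a neighborhood of $S^1\times\Sigma$ the product PL structure. The total obstruction is now the sum of an obstruction on $S^1\times\Int\Delta$, which is nonzero, and an obstruction in $H^4_c(S^1\times(B-\Delta))$. The latter group maps isomorphically to $H^4_c(S^1\times B)$, by Poincar\'e duality and the vanishing of $H_1(B-\Delta)$. Thus the second obstruction is zero, and the PL structure extends over the complement of $S^1\times\Int\Delta$.

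Collapsing the complement of an open boundary collar in $\Delta$ gives a cell-like map $S^1\times\Delta\to S^1\times c\Sigma$. The interior of the target is a topological $5$--manifold by the double suspension theorem \cite{Can}. By Siebenmann's approximation theorem \cite{Si2}, this map can be replaced by a homeomorphism that is the identity on the boundary. We use this homeomorphism to give $G=S^1\times\Delta$ the structure of $S^1\times c\Sigma$.
\end{proof}

\begin{theorem}\label{T:five}
There is a finite set of moves that is complete in dimension five.
\end{theorem}

\begin{proof}
We first describe the moves. Call the part $-1<t<2$ of $U$ the \emph{neck}, and fix a triangulation of $G$ in which $\bd G$ is full.

A \emph{piece} consists of a compact surface $P$, a euclidean $\R^3$--bundle over $P$, and smooth bundle identifications of its restrictions over disjoint open boundary collars with the neck. The surface $P$ is to be a disk, a torus with two holes, or a projective plane with two holes. At an \emph{incoming} boundary circle $t$ increases into $P$, and at an \emph{outgoing} one it increases out of $P$. A disk has one circle of either kind, and the other surfaces have one of each. We suppose that all of the identifications extend to slightly larger collars, so that relative extension theorems may be applied to the whole neck. Write $E_P$ for the total space over $\Int P$.

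There are finitely many bundles over each of these surfaces, and finitely many isotopy classes of identifications at a boundary circle. We can therefore choose a finite list of pieces with the following property: any bundle over one of these surfaces that is trivial over the boundary, together with any identification at the incoming circle (if there is one), is isomorphic to a member of the list by an isomorphism respecting that identification.

For each piece in the list, choose a PL structure on $E_P$ that is compatible with the smooth structure and standard on the necks, and call it \emph{standard}. Choose also a PL structure $\Xi_P$ that is standard near $\{|v|\geq1\}$ and equal to $\Xi$ on the necks. It exists by Theorem \ref{T:KS}: under the Thom isomorphism, the obstruction is the coboundary in $H^1(P,\bd P)$ of the constant function $1\in H^0(\bd P)$, which is zero. The difference class of $\Xi_P$ is the Thom class, since this is so on a neck.

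Now consider two structures on $E_P$:
\begin{enumerate}
\item[$(-)$] $\Xi^+$ on the incoming neck, and the standard structure elsewhere;
\item[$(+)$] $\Xi^+$ on the outgoing neck, and $\Xi_P$ elsewhere.
\end{enumerate}
They agree, and are PL, outside the compact set on which $|v|\leq1$, $t\geq0$ in the incoming neck, and $t\leq1$ in the outgoing neck. Choose a compact neighborhood of this set in $\{|v|<2\}$ that is bounded by a bicollared PL $4$--manifold $C$. Triangulate it in the structures $(-)$ and $(+)$ to obtain complexes $A$ and $B$. We arrange that they agree on $C$ and that each contains its copy of $G$, if it has one, with the fixed triangulation. With the identity map as homeomorphism, this defines a move. Our set consists of one such move for each piece in the list, together with the bistellar moves.

Let $h\colon|K|\to|L|$ be a homeomorphism of combinatorial $5$--manifolds, and put $M=|K|$. If $d(h)=0$, then $K$ and $L$ are PL homeomorphic and bistellar moves suffice. Otherwise, choose a smoothing of $M$, as is possible in this dimension. The class dual to $d(h)$ in $H_2(M;\Z/2)$ is represented by a smoothly embedded closed connected surface $F$.

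Write $F$ as a connected sum of tori or of projective planes. This cuts it along separating circles into a chain of surfaces $P_0,\dots,P_m$ of the three kinds above, beginning and ending with a disk. Each of the circles is null-homologous modulo $2$, so the normal bundle of $F$ is trivial over it. Identify the normal bundle over $P_0$ with a piece from the list. Use its outgoing neck as the incoming neck of $P_1$, identify the resulting bundle with a piece from the list, and continue. A tubular neighborhood of $F$ is then a chain of pieces $E_{P_0},\dots,E_{P_m}$ that overlap in necks. Their standard structures fit together. By Whitehead's triangulation theorems \cite[Section 10]{Mu}, the result extends from $\{|v|\leq2\}$ to a PL structure $\cS_{-1}$ on $M$ that is isotopic to the structure of $K$.

For $0\leq j\leq m$, obtain $\cS_j$ from $\cS_{j-1}$ by replacing $(-)$ with $(+)$ on $E_{P_j}$. For $0\leq j<m$, the structure $\cS_j$ is PL outside a single copy of $G$. The structure $\cS_m$ is PL, and $d(\cS_{-1},\cS_m)$ is the image of the Thom class of $F$, which is $d(h)$. So $(M,\cS_m)$ is PL homeomorphic to $L$.

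It remains to realize these changes by moves. The complex $A$ belonging to $P_j$ extends to a triangulation $K_j$ of $\cS_{j-1}$, because the closure of its complement is a PL manifold. We choose the extension so that $C$ is full in the complementary subcomplex. The move then carries $K_j$ to a triangulation $K_j'$ of $\cS_j$. For $j<m$, both $K_j'$ and $K_{j+1}$ contain $G$ with its fixed triangulation. Outside $G$ they are triangulations of the same PL manifold that coincide on its boundary, and so they are related by interior bistellar moves. Since $\bd G$ is full in $G$, none of these moves duplicates a simplex of $G$. Finally, bistellar moves take $K$ to $K_0$ and $K_m'$ to $L$.
\end{proof}

We return to dimensions $n\geq6$ and ask how much can be achieved there. The next two lemmas provide a supply of small moves. Given a structure, a \emph{reduction} over a subset will mean a lift to $B\PL$, over that subset, of its lift to $B\TRI$. A structure has a canonical reduction wherever it is PL.

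\begin{lemma}\label{L:straight}
Let $n\geq6$, let $O=\R^k\times\R^{n-k}$, and let $Y=\R^k\times0$. Suppose that $\cS$ is a structure on $O$ with lift $\ell$, and that $\rho$ is a reduction over $Y$. Suppose also that, outside a compact subset of $Y$, the structure $\cS$ is PL near $Y$ and $\rho$ is the canonical reduction. Then there is a structure $\cS'$ that equals $\cS$ outside a compact set and is PL near $Y$. Its lift and its canonical reduction over $Y$ are homotopic to $(\ell,\rho)$ by a compactly supported vertical homotopy.
\end{lemma}

\begin{proof}
Choose a disk $D\subset Y$ that contains the exceptional compact set in its interior. Extend $\rho$ over a thin tubular neighborhood $N$ of $Y$, keeping it canonical near the part of $N$ that lies over $Y-\Int D$. By Theorem \ref{T:KS}, there is a PL structure $\mathcal P$ on $N$ that agrees with $\cS$ near this part and whose lift is homotopic to $\rho$ relative to it. In particular, the lift of $\mathcal P$ to $B\TRI$ is homotopic to $\ell|_N$ relative to the same set.

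Let $Z$ be the product of $\Int D$ with the open unit ball of $\R^{n-k}$. By homotopy extension, we can deform $\ell$ rel $O-Z$ so that it equals the lift of $\mathcal P$ near $Y$. Now apply Theorem \ref{T:GS}(3) to the closed set $Y\cup(O-Z)$, using $\mathcal P$ near $Y$ and $\cS$ near $O-Z$.
\end{proof}

\begin{lemma}\label{L:realize}
Let $K$ triangulate a structure $\cS$ on a closed $n$--manifold, and let $\cS'$ agree with $\cS$ outside a compact subset of an open set $O\cong\R^n$. Then a small move, whose support is the union of the closed simplices of $K$ that meet $O$, carries $K$ to a triangulation of $\cS'$. Every new simplex lies in $O$ or in a simplex of $K$.
\end{lemma}

\begin{proof}
Let $A$ be the subcomplex generated by the simplices that meet $O$, and let $C$ consist of the simplices of $A$ that miss $O$. Choose a compact subpolyhedron $P\subset O$ such that the two structures agree outside a compact subset of $\Int P$. Then $P$ is a subpolyhedron for both structures, and it is disjoint from $|C|$. Subdivide $A$, without subdividing $C$, so that $P$ is a subcomplex. Retriangulate $P$ in the structure $\cS'$, choosing the new triangulation to subdivide the old one on the frontier of $P$, and extend this subdivision over the rest of $A$ by coning. A final derived subdivision relative to $C$ makes $C$ full. The resulting complex is the required $B$.
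\end{proof}

\begin{theorem}\label{T:small}
Let $n\geq6$.
\begin{enumerate}
\item Two combinatorial $n$--manifolds $K$ and $L$ are joined by small moves if and only if there is a homeomorphism $h\colon|K|\to|L|$ such that $d(h)$ lies in the image of $\mu_*\colon H^3(|K|;\Theta)\to H^3(|K|)$.
\item There is a finite set of small moves, depending only on $n$, that joins $K$ to $L$ whenever $K$ is smoothable and there is a homeomorphism $h\colon|K|\to|L|$ such that $d(h)$ is the reduction of an integral class.
\end{enumerate}
\end{theorem}

\begin{proof}
The condition in (1) is necessary by Proposition \ref{P:local}(2). For the converse, let $T$ be any triangulation of $M=|K|$ in its given PL structure $\cS_0$, and let $z$ be a simplicial $3$--cocycle on $T$ with values in $\Theta$ such that $\mu_*[z]=d(h)$.

For a $k$--simplex $\sigma$ of $T$, let $O_\sigma$ be the open star of its barycenter in the barycentric subdivision. It meets the $k$--skeleton $T^k$ exactly in the open simplex $\sigma$, and this pair is homeomorphic to $(\R^n,\R^k)$. The sets $O_\sigma$ belonging to distinct $k$--simplices are disjoint. For $k=3,\dots,n$ in turn, we apply Lemma \ref{L:straight} in each of them, so as to obtain a structure that is PL near $T^k$.

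For $k=3$, we use the reduction over $\sigma$ that differs from the canonical one by $z(\sigma)\in\Theta=\pi_3K(\Theta,3)$. After all of the $3$--simplices have been treated, the lift to $B\TRI$ is homotopic to the original lift, and the reduction over $T^3$ differs from the original reduction by the cochain $z$. The obstruction to extending it over a $4$--simplex is the value of $\delta z$, which is zero. So the lemma can be applied for $k=4$. For $k\geq5$, the obstruction lies in $\pi_{k-1}K(\Theta,3)=0$. The steps with $k\geq4$ do not change the structure near $T^3$.

We end with a PL structure $\cS$ on $M$. Over $T^3$, its lift to $B\PL$ differs from that of $\cS_0$ by $\mu\circ z$. Since $H^3(M)\to H^3(T^3)$ is injective, $d(\cS_0,\cS)=d(h)$, and $(M,\cS)$ is PL homeomorphic to $L$. Lemma \ref{L:realize} realizes each step by a small move. Bistellar moves take $K$ to $T$ and take the last triangulation to $L$. This proves (1).

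For (2), we show that the same process can be run with finitely many moves. A closed smooth $n$--manifold has arbitrarily fine smooth triangulations in which the number of simplices at each vertex is bounded in terms of $n$ alone; see \cite[Appendix A]{MW}. Every class in $H^3(M;\Z)$ is pulled back from a fixed finite complex, namely the $(n+1)$--skeleton of a simplicial $K(\Z,3)$ of finite type. By simplicial approximation, we may therefore take $T$ to have bounded degree and $z$ to be $[\Sigma]$ times an integral cocycle with bounded values. Both bounds depend only on $n$.

Color the vertices of $T$ with a bounded number of colors, so that distinct vertices at distance at most $10$ in the $1$--skeleton have different colors. Divide the process into \emph{rounds}, indexed by the sets of colors in a fixed order of nondecreasing cardinality. In each round we treat the simplices of dimension at least $3$ whose vertices have the given set of colors. The number of rounds is bounded in terms of $n$.

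By Lemma \ref{L:realize}, each simplex of each intermediate triangulation lies in the closed star of a vertex of $T$. Hence the simplices that meet $O_\sigma$ lie in the subcomplex $N(\sigma)$ of $T$ spanned by the vertices within distance $2$ of $\sigma$. The complexes $N(\sigma)$ belonging to distinct simplices of one round are disjoint. Define the \emph{picture} at $\sigma$ to consist of
\begin{enumerate}
\item[(a)] the colored complex $N(\sigma)$, with $\sigma$ marked and with the restriction of $z$, and
\item[(b)] the simplices that meet $O_\sigma$ when $\sigma$ is about to be treated, with their embeddings in $|N(\sigma)|$.
\end{enumerate}
Because of the colors, an isomorphism between two pictures is unique if it exists. The properties required of the modification at $\sigma$ depend only on the picture. So, one round at a time, we may choose a single modification and a single move for each isomorphism type of picture that occurs in some manifold, and use them wherever that type occurs.

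Only finitely many types occur in each round. Indeed, the picture at $\sigma$ is determined by the colored complex $T$ and the cocycle $z$ within distance $10$ of $\sigma$, together with the pictures at the previously treated simplices $\tau$ for which $N(\tau)$ meets $N(\sigma)$. There are finitely many possibilities for the first of these data. The number of such $\tau$ is bounded, and by induction on the round there are finitely many possibilities for each of their pictures. The chosen moves, together with the bistellar moves, form the required finite set.
\end{proof}

\begin{corollary}\label{C:torsion}
For each $n\geq6$, there is a finite set of small moves that relates any two combinatorial triangulations of any closed smoothable $n$--manifold $M$ for which $H^4(M;\Z)$ has no $2$--torsion.
\end{corollary}

\begin{proof}
Every class in $H^3(M)$ is the reduction of an integral class. So Theorem \ref{T:small}(2) joins each combinatorial triangulation to a smooth triangulation of one fixed smoothing.
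\end{proof}

In particular, finitely many moves relate all of the exotic PL tori of a given dimension $n\geq6$. Such sequences have to pass through singular pseudomanifolds: a small move between two PL structures has its difference class in the image of $H^3_c(\R^n)=0$, and so it cannot change the PL type.

We also note that Manolescu's theorem cannot be avoided in the proof of Theorem \ref{T:no}. If there were an element $\theta\in\Theta$ of order two with $\mu(\theta)=1$, we could represent any $d(h)$ by a cocycle $z$ with values in $\{0,\theta\}$. The proof of Theorem \ref{T:small}(2) would then give a finite set of moves relating all combinatorial triangulations of every smoothable manifold, including the examples of Theorem \ref{T:no}.

\section{State-sum invariants}

We now apply the finite sets of moves constructed above to the problem from which we started, that of recognizing when a state sum is a topological invariant.

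Fix a finite set $I$ and a commutative ring $\Bbbk$. A \emph{coloring} of a complex assigns an element of $I$ to each simplex. A \emph{system of weights} $w$ assigns an element of $\Bbbk$ to each isomorphism class of colored simplex of dimension at most $n$, where a simplex is regarded as a complex with all of its faces colored. The associated state sum is
\[
Z_w(K)=\sum_\phi\ \prod_{\sigma\in K}w(\phi|_\sigma),
\]
where $\phi$ runs over the colorings of $K$. If $\psi$ is a coloring of a subcomplex $C\subset A$, let $Z_w(A,\psi)$ be the same sum for $A$, restricted to the colorings that extend $\psi$. We say that $w$ \emph{satisfies} a move if
\[
Z_w(A,\psi)=Z_w(B,\psi)\qquad\text{for every coloring $\psi$ of $C$.}
\]
These are finitely many polynomial equations in the weights.

\begin{theorem}
For each $n\geq5$, there is a finite set $\mathcal M_n$ of moves, independent of $I$ and $\Bbbk$, such that every system of weights $w$ satisfying the moves in $\mathcal M_n$ has the following property.
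\begin{enumerate}
\item If $n=5$, then $Z_w(K)$ depends only on the homeomorphism type of the combinatorial manifold $K$.
\item If $n\geq6$, then the same holds for those $K$ for which $|K|$ is smoothable and $H^4(|K|;\Z)$ has no $2$--torsion.
\end{enumerate}
\end{theorem}

\begin{proof}
If $K=A\cup R$ with $A\cap R=C$, then $Z_w(K)=\sum_\psi Z_w(A,\psi)\,r(\psi)$. Here $r(\psi)$ is the sum, over the extensions of $\psi$ to $R$, of the product of the weights of the simplices in $R-C$. So $Z_w$ is unchanged by any move that $w$ satisfies. Take $\mathcal M_n$ from Theorem \ref{T:five} or Corollary \ref{C:torsion}.
\end{proof}

The equations have nontrivial solutions. For example, take the weights over $\mathbb Q$ that count simplicial $1$--cocycles with values in $\Z/2$, with a factor $1/2$ for each vertex. Then $Z_w(A,\psi)$ vanishes unless $\psi$ is a cocycle that extends over $A$. In that case it is a constant depending on $C$ times $|H^1(A,C)|/|H^0(A,C)|$. These weights therefore satisfy every move.

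Finally, Theorem \ref{T:no} marks the limit of this method. For $n\geq6$ and any finite set of moves, there is a function of triangulated $n$--manifolds that is unchanged by those moves and yet separates two homeomorphic combinatorial manifolds, namely the indicator function of a suitable equivalence class. We do not know whether such a function can be taken to be a state sum.

\end{document}
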